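# Exact forward and backward synchronization thresholds of topological signals in adaptive multilayer networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pal, Ghosh and Kurths recently coupled the node and link phases of two simplicial complexes through their order parameters, and observed numerically that feedback from the nodes delays synchronization. We prove this delay and determine its size. On every connected complex with $N$ nodes, their models M2 and M3 need an accumulated coupling of order at least $\sqrt N$ and $N$ to leave a random initial state. For the globally coupled node–link models we find the forward threshold at fixed observation time, including its leading constant. It is of order $\ln N$, $\sqrt N\ln N$ and $N\ln N$ for M1, M2 and M3. We then derive the mean-field dynamics on nearly regular complexes of large degree, including the projection of the links on the triangles, which earlier mean-field theories left out. This projection synchronizes discontinuously even without adaptation. A min–max formula gives the backward thresholds of all six cross-dimensional models and shows that each additional feedback factor strictly raises them. Model M3, in which no synchronization had been seen, has a synchronized branch at a size-independent coupling, and for Cauchy frequencies this branch is stable in the reduced dynamics.

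## I. Introduction

The Kuramoto model describes how oscillators with different natural frequencies come to share a rhythm [1]. Millán, Torres and Bianconi moved its phases from the nodes of a network to the links of a simplicial complex [2]. Coherence is then measured on two projections of the link signal, one on the nodes (down-link) and one on the triangles (up-link). In their simulations both projections ordered continuously from zero coupling, and became explosive when each modulated the coupling of the other. Ghorbanchian *et al.* added node oscillators and solved the node–link model on networks without triangles [3]. They also noted that its forward transition depends on the network size and disappears in the infinite system.

Feedback through order parameters is well studied for node oscillators, in one layer [4] and in several [5–7]. Pal, Ghosh and Kurths extended it to topological signals on two layers [8]. They introduced three models, M1, M2 and M3, with increasing feedback from nodes to links. Each comes in a node–link (NLM) and a node–link–triangle (NLTM) class. Their simulations show a growing delay of synchronization, and no node or down-link synchronization in M3 over the range explored. Their theory gives the backward branch of M1 and M2 in the NLM class, using an annealed approximation and the Ott–Antonsen ansatz [9].

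Other work on topological signals concerns fully phase-locked states and their response to perturbations [10–13]. Transitions triggered by finite-size fluctuations have been studied for node oscillators through simulations and scaling arguments [14,15]. To our knowledge, three things are still missing: a formula for the forward threshold, a theory of partial synchronization of the up-link signal, and with it any analysis of the NLTM class.

This paper supplies them, with proofs. We first bound the delay on arbitrary complexes and locate the forward transition on complete graphs. We then derive the mean-field equations of all three signals and solve for the backward transition. The main tools are known: comparison with independent oscillators [16,17], the Möbius structure of sinusoidal coupling [9,18], and monotone dynamics [19]. No simulations are used.

## II. Results and Discussion

Each of the two layers is a connected oriented two-dimensional complex with $N$ nodes, $N_1$ links, $N_2$ triangles and incidence matrices $B_1,B_2$. The layers may differ. We omit the layer label, and a prime refers to the other layer. Brackets $\langle\cdot\rangle$ denote an average over the simplices of one dimension. Node $i$ has $k_i$ links, link $e$ lies in $d_e$ triangles, and $k=\langle k_i\rangle$, $d=\langle d_e\rangle$.

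The node and link phases are $\Theta$ and $\Phi$. The down-link and up-link signals are $\Psi=B_1\Phi$ and $\Phi_+=B_2^\top\Phi$. The order parameters are

$$R_0=|\langle e^{\mathrm i\theta}\rangle|,\qquad R_-=|\langle e^{\mathrm i\psi}\rangle|,\qquad R_+=|\langle e^{\mathrm i\phi_+}\rangle|.$$

The dynamics of Ref. [8], with couplings divided by the mean degrees, is

$$\dot\Theta=\Omega-\frac{\sigma f_0}{k}B_1\sin(B_1^\top\Theta),\qquad \dot\Phi=\tilde\Omega-\frac{\sigma f_-}{k}B_1^\top\sin\Psi-\frac{\sigma f_+}{d}B_2\sin\Phi_+ .\tag{1}$$

We label M1, M2, M3 by $p=0,1,2$ and put $a_0=1$, $a_1=R_0'$, $a_2=R_0R_0'$. The adaptive factors are as follows.

| Class | $f_0$ | $f_-$ | $f_+$ |
|---|---|---|---|
| NLM | $R_0'R_-R_-'$ | $a_pR_-'$ | $R_+'$ |
| NLTM | $R_0'R_-R_-'$ | $a_pR_-'R_+$ | $R_+'R_-$ |

Since $B_1B_2=0$, the projections obey

$$\dot\psi_i=\hat\omega_i+\frac{\sigma f_-}{k}\sum_{j\sim i}(\sin\psi_j-\sin\psi_i),\qquad \dot\Phi_+=B_2^\top\tilde\Omega-\frac{\sigma f_+}{d}B_2^\top B_2\sin\Phi_+ ,\tag{2}$$

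where $\hat\Omega=B_1\tilde\Omega$ has zero sum.

The *free* motion has the same initial state and $\sigma=0$. Its order parameters are $\rho_0,\rho_-,\rho_+$. By *random phases* we mean independent uniform initial phases on all nodes and links. The letters $C$ and $c$ denote positive constants that may change from line to line.

### A. Delay of synchronization on arbitrary complexes

From random phases, the free order parameters $\rho_0,\rho_-$ have mean square $1/N$ (Methods A). The first result says how much coupling is needed to leave this noise level.

**Theorem 1.** *Start from random phases, with any frequencies and any prescribed schedule $\sigma(t)\ge0$. Put $\Sigma=\int_0^T\sigma\,dt$.*

*(i) In M2 and M3 of either class, with probability at least $1-C\Sigma N^{-p/2}$, the differences $|R_0-\rho_0|$ and $|R_--\rho_-|$ stay below $N^{-1/2}$ on $[0,T]$ in both layers.*

*(ii) In M1 of the NLTM class, put $\bar N=\min(N,N_2,N_2')$ and let $\kappa$ be the larger value of $\langle d_e^2\rangle/d^2$ in the two layers. With probability at least $1-C\kappa\Sigma\bar N^{-1/2}$, all order parameters stay within $\bar N^{-1/2}$ of their free values.*

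*The constant $C$ is absolute.*

*Proof.* Define the clocks $\tau_a(t)=\int_0^t\sigma f_a$ for $a=0,-,+$. Bound every sine in Eqs. (1) and (2) by one, and average the displacement from the free motion. This gives

$$|R_0-\rho_0|\le\tau_0,\qquad |R_--\rho_-|\le2\tau_-,\qquad |R_+-\rho_+|\le3\kappa\tau_+ .\tag{3}$$

For (i), let $y$ be the sum of $\tau_0+2\tau_-$ over the layers, stopped when it reaches $N^{-1/2}$. Both $f_0$ and $f_-$ are bounded by a product of $p+1$ node or down-link order parameters. Hence

$$\dot y\le6\sigma(\rho_{\max}+N^{-1/2})^{p+1},$$

where $\rho_{\max}$ is the largest of their four free values. Methods A gives $\mathbb E\rho_{\max}^4\le8N^{-2}$, so $\mathbb Ey(T)\le C\Sigma N^{-(p+1)/2}$. Markov's inequality finishes the proof.

For (ii), add $3\kappa\tau_+$ to the sum and stop at $\bar N^{-1/2}$. Each $f_a$ is bounded by a product of two order parameters, and $\mathbb E\rho_+^2=1/N_2$, so the same argument applies. ∎

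The theorem covers the sparse complexes simulated in Ref. [8]. It shows that adaptation changes how the required coupling scales with size.

### B. Forward transition in the globally coupled network

On complete graphs the exponents of Theorem 1(i) are sharp in the NLM class, and the threshold can be computed for each sample. Let $\langle\omega^4\rangle$ and $\langle\hat\omega^4\rangle$ be bounded uniformly in $N$. The Gaussian frequencies of Ref. [8] satisfy this with high probability. For an observation time $T$, define

$$\sigma_f=\frac{c_p\ln N}{\Lambda},\qquad \Lambda=\int_0^T(\rho_0\rho_0')^{p/2}\,dt,\qquad c_0=c_1=1,\quad c_2=\tfrac12 .\tag{4}$$

This quantity depends only on the uncoupled motion of the nodes.

**Theorem 2.** *Consider the NLM class on complete graphs, started from random phases, with constant $\sigma$. Fix $T>0$ and $\gamma,\epsilon\in(0,1)$. With probability tending to one as $N\to\infty$, the following hold in both layers.*

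*(i) For every $\sigma\le(1-\gamma)\sigma_f$, both $R_0$ and $R_-$ stay below $N^{-\gamma/3}$ on $[0,T]$.*

*(ii) For every $\sigma\ge(1+\gamma)\sigma_f$, we have $R_-(T)\ge1-\epsilon$. In M2 and M3, also $R_0(T)\ge1-\epsilon$.*

By Lemma 1 in Methods, $\Lambda$ is of order $N^{-p/2}$. The forward thresholds of M1, M2 and M3 are therefore of order

$$\ln N,\qquad \sqrt N\ln N,\qquad N\ln N .$$

The down-link coherence grows exponentially, at a rate set by the fluctuations of the nodes. In M1 and M2 it must grow from $N^{-1/2}$ to order one. In M3 it need only reach $N^{-1/4}$, where it starts to order the nodes and the growth runs away. This is the origin of $c_2=1/2$.

*Proof.* Absorb the factor $N/(N-1)$ into $\sigma$, and put $n=N^{-1/2}$ and $\rho=\rho_0$. Write

$$\langle e^{\mathrm i\theta}\rangle=re^{\mathrm i\vartheta},\quad Y_2=\langle e^{2\mathrm i\theta}\rangle,\quad Z=\langle e^{\mathrm i\psi}\rangle,\quad Z_2=\langle e^{2\mathrm i\psi}\rangle,\quad s=|Z| .$$

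Let $\tau=\tau_-$, so that $\dot\tau=\sigma a_ps'$. Define

$$\nu=\int_0^t\sigma rr'ss',\qquad u=\tau+\tau',\qquad U=\int_0^tu .$$

The equations of motion are

$$\dot\theta_j=\omega_j-\dot\nu\sin(\theta_j-\vartheta),\qquad \dot\psi_j=\hat\omega_j-\dot\tau(\sin\psi_j-\operatorname{Im}Z).$$

Each $\theta_j$ thus stays within $\nu$ of its free value, and each $\psi_j$ within $2\tau$. Averaging gives

$$\begin{aligned}\dot Z&=\mathrm i\langle\hat\omega e^{\mathrm i\psi}\rangle+\tfrac12\dot\tau\,(1-Z_2+2\mathrm iZ\operatorname{Im}Z),\\ \dot r&=-\langle\omega\sin(\theta-\vartheta)\rangle+\tfrac12\dot\nu\,[1-\operatorname{Re}(Y_2e^{-2\mathrm i\vartheta})].\end{aligned}\tag{5}$$

We work on the event of Lemma 1, whose constant is $M$. Its probability is as close to one as we wish, and on it the argument is deterministic. Constants may depend on $M,T,\gamma$, and all $o(1)$ terms are uniform in $\sigma$.

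*Step 1: basic estimates.* We have $|Z|\le Mn+2\tau$ and $|Z_2|\le Mn+4\tau$. The frequency term in $\dot Z$ differs from its free value by at most $2M\tau$. Integrating Eq. (5) gives

$$|Z-Z^{\rm free}-\tau/2|\le2MU+2Mnu+2\tau^2 .\tag{6}$$

Next, $\dot\nu=(rr'/a_p)\,s\dot\tau$. This implies $\nu\le Mnu+u^2$ for every $p$. For $p=1$ it also implies $\dot\nu\le(Mn+\nu)(Mn+2u)\dot u$, so that $\nu\le Mn(e^{Mnu+u^2}-1)$.

Put $u_*=1/\ln N$ for $p\le1$ and $u_*=N^{-1/4}/\ln N$ for $p=2$. Then $\ln(u_*/n)=(c_p/2+o(1))\ln N$. For $p\ge1$ and $u\le u_*$, the bounds above give $\nu=o(n)$, and hence $r=(1+o(1))\rho$.

Let $\lambda(t)=\sigma(\rho\rho')^{p/2}$, which lies between constant multiples of $\bar\lambda=\sigma n^p$. Let $v=w\tau+\tau'$, with $w=(\rho/\rho')^{1/2}$ for $p=1$ and $w=1$ otherwise. The functions $w$, $1/w$ and $\dot w$ are bounded, so $v$ is comparable to $u$. While $u\le u_*$,

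$$\dot v=(1+o(1))\lambda\,(ws+s')+O(v)=\tfrac12\lambda\,[(1+o(1))v+O(n+U)]+O(v),\tag{7}$$

where the second equality uses Eq. (6).

Finally, let $V=\langle(\sin\psi-\operatorname{Im}Z)^2\rangle$. Since $\langle\hat\omega\rangle=0$, the Cauchy–Schwarz inequality gives $\frac{d}{dt}\operatorname{Re}Z\ge-M\sqrt V+\dot\tau V$. The same bound holds for $\dot r$, with $\dot\nu$ and $\langle\sin^2(\theta-\vartheta)\rangle$. Therefore

$$\frac{d}{dt}\operatorname{Re}Z\ge-\min\Big(M,\frac{M^2}{4\dot\tau}\Big),\qquad \dot r\ge-\min\Big(M,\frac{M^2}{4\dot\nu}\Big).\tag{8}$$

*Step 2: below the threshold.* For a large constant $K$, put $y=v+K(n+\int_0^tv)$. Equation (7) gives $\dot y\le[(\tfrac12+o(1))\lambda+C]y$. Since $\int_0^T\lambda=\sigma\Lambda\le(1-\gamma)c_p\ln N$,

$$u\le nN^{(1-\gamma)c_p/2+o(1)} .$$

So $u$ never reaches $u_*$. The bounds $s\le Mn+2u$ and $r\le Mn+\nu$ now prove (i).

From here on $\sigma\ge(1+\gamma)\sigma_f$, so that $\bar\lambda\ge c\ln N$. Put $L=(\ln N)^{1/4}$ and $\eta=L^{-2}$.

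*Step 3: exponential growth.* While $u\le Ln$ and $t\le\eta$, the right side of Eq. (6) is $o(n)$. Its imaginary part gives $s\ge n/(2M)$, so $\dot u\ge c\bar\lambda n$. Thus $u$ reaches $Ln$ at a time $t_0\le CL^{-3}$, and $U(t_0)\le CL^{-3}u(t_0)$.

After $t_0$, as long as $U\le\eta u$ and $u\le u_*$, Eq. (7) reads $\dot v=(\tfrac12+o(1))\lambda v$. This implies $\int_{t_0}^tv\le Cv(t)/\bar\lambda$, and hence $U\le CL^{-3}u<\eta u$. The condition on $U$ therefore persists.

Because $\lambda$ is comparable to $\bar\lambda$, there is a constant $\gamma_1>0$ with

$$\int_{t_0}^{T-\gamma_1}\lambda\ge(1+\gamma/2)c_p\ln N .$$

It follows that $u$ reaches $u_*$ at a time $t_1\le T-\gamma_1$.

*Step 4: the jump begins.* Consider the window $J=[t_1,t_1+\eta]$, on which $U\le2\eta u$. While $u\le1/16$, Eq. (6) gives

$$s\ge\tfrac38\tau-o(u),$$

and also $\nu<1/8$.

Whenever $\nu\le1/8$ we have $|Y_2|\le Mn+2\nu\le1/2$, so Eq. (5) gives $\dot r\ge\dot\nu/4-M(n+\nu)$. For $p\ge1$ we know that $r(t_1)\ge n/(2M)$ and $\nu(t_1)=o(n)$. Integrating from $t_1$ yields

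$$r\ge c(n+\nu)\qquad\text{on $J$, while }\nu\le1/8 .\tag{9}$$

For $p\le1$ we conclude that $\dot u\ge c\bar\lambda u$. For $p=2$, integrate

$$2\dot\nu=s\dot\tau+s'\dot\tau'\ge\tfrac38(\tau\dot\tau+\tau'\dot\tau')-o(1)\,u\dot u$$

to get $2\nu\ge u^2/12-u_*^2$. Since $u_*^2=o(n)$, this gives $\dot u\ge c\sigma(n+u^2)^2u$. In all three cases $u$ reaches $1/16$ within a further time $C\ln\ln N/\bar\lambda=o(\eta)$.

*Step 5: the jump is completed.* Statements about $r$ and $\nu$ now refer to $p\ge1$. Fix $A>1$. At time $t_1$ all phases are within $o(1)$ of their free values, so Lemma 2 in Methods applies on $J$. It gives $Z_2=Z^2+o(1)$ while $\tau\le A$, and $Y_2=r^2e^{2\mathrm i\vartheta}+o(1)$ while $\nu\le A$. Equation (5) becomes

$$\dot Z=\tfrac12\dot\tau\,(1-|Z|^2+o(1))+O(1),\qquad \dot r=\tfrac12\dot\nu\,(1-r^2+o(1))+O(1).$$

Use Gronwall's inequality until the clocks reach $A$, and Eq. (8) afterwards. On all of $J$,

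$$\operatorname{Re}Z\ge\tanh\frac{\min(\tau,A)}2-o(1),\qquad r\ge\tanh\frac{\min(\nu,A)}2-o(1).\tag{10}$$

Together with Eq. (9), this gives $r\ge c(n+\min(\nu,1))$. Hence $\dot\tau\ge c\bar\lambda s'$.

By Step 4, one of $\tau,\tau'$ is at least $1/32$. It drives the other past $A$ in time $O(1/\bar\lambda)$, and is then driven past $A$ itself. After that, $\dot\nu\ge c\sigma(n+\min(\nu,1))^2$, so $\nu$ passes $A$ in time $O(1/\sigma n)$. These times are all $o(\eta)$. At the end of $J$, the quantities in Eq. (10) are therefore at least $\tanh(A/2)-o(1)$.

While they exceed $1/4$, the rates $\dot\tau$ and $\dot\nu$ are at least $c\sigma\to\infty$. By Eq. (8), they lose only $o(1)$ before time $T$. Taking $A$ large proves (ii). ∎

### C. Mean-field dynamics including the up-link signal

We now keep $\sigma$ fixed and let the degrees grow. The up-link phases cannot be treated as independent oscillators, because they satisfy one constraint for every closed surface of triangles. We therefore lift them back to the links.

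Choose link vectors $\varpi$ and $\chi(0)$ with $B_2^\top\varpi=B_2^\top\tilde\Omega$ and $B_2^\top\chi(0)=\Phi_+(0)$. With the convention $\chi_{ji}=-\chi_{ij}$, let

$$\dot\chi_{ij}=\varpi_{ij}+\frac{\sigma f_+}{d}\sum_q\sin(\chi_{iq}+\chi_{qj}-\chi_{ij}),\tag{11}$$

where $q$ runs over the nodes that form a triangle with $i$ and $j$. By Eq. (2), $B_2^\top\chi=\Phi_+$ at all times. Each layer now has three families of oscillators, $\theta$, $\psi$ and $\chi$, labelled $a=0,-,+$.

Assume that every link lies in a triangle, and let $\varepsilon$ be the sum over the layers of

$$k^{-1/2}+d^{-1/2}+\langle|k_i/k-1|\rangle+\langle|d_e/d-1|\rangle .$$

On the complete two-dimensional complex, $\varepsilon=O(N^{-1/2})$. It also tends to zero when triangles are kept independently with probability much larger than $\ln N/N$. We make one assumption on the data.

**(H)** In each family, the pairs (frequency, initial phase) can be coupled to mutually independent pairs so that the discrepancies satisfy $\mathbb E\langle\min(1,|\delta\omega|+|\delta x|)\rangle=O(\varepsilon)$.

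Methods C shows that any three frequency distributions can be realized in this way, and that the centred Gaussian choice of Ref. [8] is included.

**Theorem 3.** *Let $f_0,f_-,f_+$ be any monomials in the order parameters. Assume (H), and suppose that the independent pairs of each family have a common law, invariant under $(\omega,x)\mapsto(-\omega,-x)$. With these laws as data, solve*

$$\dot x_a=\omega-\sigma H_a(m)\sin x_a,\qquad m_a=\mathbb E\cos x_a,\tag{12}$$

*where*

$$H_0=f_0m_0,\qquad H_-=f_-,\qquad H_+=f_+m_+^2,$$

*and the $f_a$ are evaluated at $\bar R_0=|m_0|$, $\bar R_-=|m_-|$, $\bar R_+=|m_+|^3$. Then*

$$\mathbb E|R_a(t)-\bar R_a(t)|\le C\varepsilon e^{C(1+\sigma)t}.\tag{13}$$

*Proof.* Lemma 3 in Methods gives Eq. (13) for the decoupled system (19), in which every oscillator feels the expected field of its neighbours. By the symmetry of the law, Eq. (12) has $\mathbb E\sin x_a=0$, and reversing a link does not change its law.

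Independent copies of Eq. (12) therefore produce the field $m_0$ at every node and $m_+^2$ at every link. They produce no frequency shift of the down-links, and the mean of $e^{\mathrm i\phi_+}$ on every triangle is $m_+^3$. These copies thus solve the decoupled system, whose solution is unique. ∎

A link is pulled by pairs of other links, so its field is quadratic in the coherence. This comes from the geometry and is present without any adaptation.

### D. Backward transition: steady-state solution

Let the frequency densities $g_a$ be even, unimodal and bounded. They may differ between the layers. Define

$$F_a(h)=\int_{-h}^{h}g_a(\omega)\sqrt{1-\omega^2/h^2}\,d\omega .$$

This function increases continuously and strictly from $0$ to $1$, and $F_a^{-1}(m)\ge cm$.

In a constant field $h$, a drifting oscillator has invariant density proportional to $1/|\omega-h\sin x|$, whose mean cosine is zero. A locked oscillator has $\cos x=\pm\sqrt{1-\omega^2/h^2}$. Every steady state of Eq. (12) therefore satisfies $|m_a|\le F_a(\sigma H_a(|m|))$. Conversely, every nonnegative solution of

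$$m_a=F_a(\sigma H_a(m))\tag{14}$$

gives a steady state, with the locked oscillators at their stable positions.

The right side of Eq. (14) defines a continuous, order-preserving map of $[0,1]^6$. Its iterates from $(1,\dots,1)$ decrease to a largest fixed point $m^*(\sigma)$. This point dominates every $m$ that lies below its own image, and hence every steady state. It is nondecreasing in $\sigma$.

If the layers have the same densities, then $m^*$ is the same in both, which justifies the equality of layers adopted in Ref. [8]. For Gaussian densities in the NLM class, Eq. (14) recovers the Bessel-function equations of that paper.

Define the backward threshold by $\sigma_b=\inf\{\sigma:m_0^*(\sigma)>0\}$. Call the node and down-link families of both layers *active*. In the NLTM class the up-link families are active too. In the NLM class they can be dropped, and no assumption on $g_+$ is needed.

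**Theorem 4.** *In each of the six models,*

$$\sigma_b=\min_{0<m_a<1}\ \max_{a\ \rm active}\ \frac{F_a^{-1}(m_a)}{H_a(m)}\in(0,\infty).\tag{15}$$

*The node coherence $m_0^*$ vanishes for $\sigma<\sigma_b$ and is strictly positive at $\sigma_b$, so the transition is discontinuous. Within each class,*

$$\sigma_b^{\rm M1}<\sigma_b^{\rm M2}<\sigma_b^{\rm M3},$$

*and for each of the three models $\sigma_b^{\rm NLM}<\sigma_b^{\rm NLTM}$.*

*Proof.* Suppose $m_a\le F_a(\sigma H_a(m))$ for all active $a$, with $m_0>0$ in one layer. Then $H_0=m_0m_0'm_-m_-'>0$. The node inequalities give $c\le\sigma m_0'm_-m_-'$ in each layer, so all four factors are at least $c/\sigma$. In the NLTM class, the down-link inequalities give $cm_-\le\sigma m_+^3$. Moreover, $m_a\le F_a(\sigma)<1$.

The set on which the maximum in Eq. (15) is at most $\sigma$ is thus a compact subset of the open cube. It is nonempty exactly when $m_0^*(\sigma)>0$. This proves Eq. (15) and the jump.

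For the ordering, take a minimizer for M3 or M2 and pass to the preceding model. This removes from each $H_-$ a factor smaller than one, so both down-link ratios fall strictly below the old threshold. They stay below it if $m_-$ and $m_-'$ are increased slightly. That increase strictly raises $H_0$ and, in the NLTM class, $H_+$. Every active ratio is now below the old threshold. Removing the factor $m_+^3$ from $H_-$ compares the two classes in the same way. ∎

The backward thresholds of M1 and M2, reported as equal in the simulations of Ref. [8], are therefore distinct. Model M3 has a synchronized branch at finite coupling. By Theorem 1, a sweep started from random phases is unlikely to find it before $\Sigma$ is of order $N$.

For the plain higher-order model, with $f_+=1$, Eq. (14) reads

$$m_+=F_+(\sigma m_+^2),\qquad R_+=m_+^3 .$$

Every nonzero solution has $m_+\ge c/\sigma$, so the up-link transition is discontinuous without adaptation. This contrasts with the continuous transition found on sparse complexes [2]. The equation has the same form as that of node oscillators whose coupling is proportional to their coherence [4]. An equilibrium analogue is the first-order transition of mean-field lattice gauge theory [20].

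### E. Stability and explicit thresholds for Cauchy frequencies

For centred Cauchy densities of half-widths $\Delta_a$, we have $F_a^{-1}(m)=2\Delta_am/(1-m^2)$. In this case $m^*$ bounds the long-time coherence of every initial pattern of phases, homogeneous or not. Consider

$$\dot m_a=-\Delta_am_a+\frac\sigma2H_a(m)(1-m_a^2).\tag{16}$$

Let $\bar m(t)$ be its solution from $(1,\dots,1)$, with order parameters $\bar R_a(t)$.

**Theorem 5.** *Assume (H), with Cauchy frequencies and arbitrary deterministic initial phases. Parts (i) and (ii) hold for any monomial feedback.*

*(i) We have $\mathbb ER_a(t)\le\bar R_a(t)+C\varepsilon e^{C(1+\sigma)t}$. If all initial phases are zero, Eq. (13) holds, so the bound is attained.*

*(ii) The solution $\bar m(t)$ decreases to $m^*(\sigma)$.*

*(iii) In each of the six models, for $\sigma>\sigma_b$, the active part of $m^*$ is an asymptotically stable equilibrium of Eq. (16).*

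*Proof.* In the decoupled system (19), each oscillator obeys $\dot y=\omega+b+\operatorname{Im}(He^{-\mathrm iy})$, with deterministic $b(t)\in\mathbb R$ and $H(t)\in\mathbb C$. So $\xi=e^{\mathrm iy}$ solves

$$\dot\xi=\mathrm i(\omega+b)\xi+\tfrac12(H-\bar H\xi^2).$$

For $\operatorname{Im}\omega\ge0$ this equation preserves the closed unit disc. Hence $\xi(t)$ is a bounded analytic function of $\omega$ in the upper half-plane. By the Poisson formula, its Cauchy average $z$ is its value at $\omega=\mathrm i\Delta_a$, as in Ref. [9]. It follows that

$$\frac{d|z|}{dt}\le-\Delta_a|z|+\tfrac12|H|(1-|z|^2).$$

Let $\mu_a$ be the largest $|z|$ in family $a$. Then $|H|\le\sigma H_a(\mu)$, so $\mu$ is a subsolution of Eq. (16).

On the unit cube, each component of the vector field (16) is nondecreasing in the other variables. Two standard facts apply to such systems [19]. Subsolutions stay below solutions, and a solution is monotone if all its initial velocities have the same sign. The first gives $\mu\le\bar m$. For zero initial phases, $z=\bar m_a$ exactly. Lemma 3 now proves (i).

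By the second fact, $\bar m$ decreases to an equilibrium. By the first, this equilibrium dominates all others. The equilibria are the solutions of Eq. (14), which proves (ii).

For (iii), keep only the active components and put $\underline m=m^*(\sigma_b)$. At coupling $\sigma$, all velocities at $\underline m$ are strictly positive. The solution from $\underline m$ therefore increases to an equilibrium $\tilde m$, with $\underline m<\tilde m\le m^*$.

The functions

$$\Gamma_a=\ln[\sigma H_a(m)/F_a^{-1}(m_a)]$$

are concave in $\ln m$. They are positive at $\underline m$ and zero at $m^*$. Hence they are positive on the segment from $\ln\underline m$ to $\ln m^*$, except at its end.

Suppose $\tilde m\ne m^*$, and let $m$ be the last point of this segment with $m\le\tilde m$. Then $m_a=\tilde m_a$ for some $a$. Monotonicity of $H_a$ gives $0=\Gamma_a(\tilde m)\ge\Gamma_a(m)>0$, a contradiction.

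So $\tilde m=m^*$. By comparison, the box between $\underline m$ and $(1,\dots,1)$ is attracted uniformly to $m^*$. This box is a neighbourhood of $m^*$, which proves (iii). ∎

When the two layers have equal widths, Eq. (15) becomes explicit. Put

$$\mathcal A=\frac{2\Delta_0}{m_0(1-m_0^2)},\qquad \mathcal B=\frac{2\Delta_-}{m_0^{\,p}m_+^3},\qquad \mathcal D=\frac{2\Delta_+}{m_+^4(1-m_+^2)} .$$

The NLTM conditions are $\sigma m_-^2\ge\mathcal A$, $\sigma(1-m_-^2)\ge\mathcal B$ and $\sigma m_-\ge\mathcal D$. In the NLM class, the last condition and the factor $m_+^3$ are absent. Eliminating $m_-$ gives

$$\sigma_b^{\rm NLM}=\min_{0<m_0<1}\left[\frac{2\Delta_0}{m_0(1-m_0^2)}+\frac{2\Delta_-}{m_0^{\,p}}\right],\tag{17}$$

$$\sigma_b^{\rm NLTM}=\min_{0<m_0,m_+<1}\max\left\{\mathcal A+\mathcal B,\ \frac{\mathcal B+\sqrt{\mathcal B^2+4\mathcal D^2}}2\right\}.\tag{18}$$

For $\Delta_0=\Delta_-=1$, Eq. (17) gives $2+3\sqrt3\approx7.20$ for M1, about $8.40$ for M2 and about $9.62$ for M3.

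The up-link signal of the NLM class has its own threshold, $\min\mathcal D=27\Delta_+/2$, where $R_+=(2/3)^{3/2}$. Without adaptation, its threshold is

$$\min_{0<m<1}\frac{2\Delta_+}{m(1-m^2)}=3\sqrt3\,\Delta_+,$$

and $R_+$ drops there from $3^{-3/2}$ to zero.

## III. Conclusion

Feedback between topological signals acts very differently on the two ends of the hysteresis loop. Each additional factor raises the backward threshold by a finite, strictly positive amount. Each node factor in the link coupling multiplies the forward threshold of the globally coupled NLM models by order $\sqrt N$. This accounts for the broad bistable region of M2 and the apparent absence of synchronization in M3 reported in Ref. [8].

The mean-field theory now covers all three signals. The up-link field is quadratic in the link coherence, and this alone makes the transition explosive on complexes of large degree.

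The results have limits. Theorem 2 concerns complete graphs, the NLM class and a fixed observation time. On other complexes we have only the lower bound of Theorem 1. Theorems 3–5 take the large-degree limit before the long-time limit, and do not cover strongly heterogeneous degrees. Stability is proved for the reduced Cauchy dynamics and remains open for Gaussian frequencies.

## IV. Methods

### A. Fluctuations of the free motion

Start from random phases. For an integer vector $\ell$, the mean of $e^{\mathrm i\ell\cdot\Psi(0)}$ vanishes unless $B_1^\top\ell=0$. On a connected graph this means that $\ell$ is constant. Two facts follow.

- Any $N-1$ of the $\psi_i(0)$ are independent and uniform.
- Products $e^{\mathrm i\ell\cdot\Psi(0)}$ with $\sum_i\ell_i=0$ have the same mean as for fully independent phases.

Expanding the powers gives $\mathbb E\rho_a^2=1/N$ and $\mathbb E\rho_a^4\le2/N^2$ for $a=0,-$, at every time. Two distinct triangles differ in at least one link, so $\mathbb E\rho_+^2=1/N_2$.

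**Lemma 1.** *In the setting of Theorem 2, put $n=N^{-1/2}$. For every $\delta>0$ there is $M$ such that, for large $N$, the following hold in both layers on $[0,T]$ with probability at least $1-\delta$.*

*(a) The first and second harmonics of the free $\theta$ and $\psi$, and the time derivatives of the first harmonics, have modulus at most $Mn$. Also $\langle\omega^2\rangle,\langle\hat\omega^2\rangle\le M^2$.*

*(b) We have $\rho_0(t)\ge n/M$ and $|\operatorname{Im}Z(0)|\ge n/M$.*

*(c) The free empirical distributions of $\theta$ and $\psi$ are within $o(1)$ of the uniform distribution in the Wasserstein distance.*

*Proof.* Let $h_j(t)=\langle e^{\mathrm ij(\theta(0)+\omega t)}\rangle$. Its terms are orthogonal, so

$$\mathbb E|\partial_t^bh_j|^2=n^2j^{2b}\langle\omega^{2b}\rangle,\qquad b=0,1,2 .$$

The same holds for $\psi$. Apply $\sup|h|^2\le C_T\int_0^T(|h|^2+|\dot h|^2)$ and Markov's inequality. This gives (a) with some constant $M_1$. It also shows that every fixed nonzero harmonic tends to zero uniformly in time, in probability, which gives (c).

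At a fixed time, the central limit theorem gives $\mathbb P(\rho_0\le xn)\to1-e^{-x^2}\le x^2$. Suppose (a) holds and $\rho_0<xn$ at some time. Then $\rho_0<(1+M_1)xn$ at a point of a grid of mesh $x$. The limiting probability of this is at most $(T/x+2)(1+M_1)^2x^2$, which is small for small $x$. The bound on $\operatorname{Im}Z(0)$ follows directly from the central limit theorem. ∎

### B. Motion under a short common pulse

**Lemma 2.** *Let $\dot x_j=\omega_j+b(t)+\operatorname{Im}(H(t)e^{-\mathrm ix_j})$ on an interval of length $o(1)$, with $\int|H|\le A$ and $\langle|\omega|\rangle\le M$. Suppose the initial empirical distribution is within $o(1)$ of uniform. Then $\langle e^{2\mathrm ix}\rangle=\langle e^{\mathrm ix}\rangle^2+o(1)$ throughout the interval.*

*Proof.* By Gronwall's inequality, dropping $\omega_j$ changes $x_j$ by at most $e^A|\omega_j|\,o(1)$. The remaining flow is the same for all $j$ and is $e^A$-Lipschitz. We may therefore replace the initial distribution by the uniform one, at a cost $o(1)$.

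This flow acts on $e^{\mathrm ix}$ by a Möbius automorphism $\mathcal M$ of the disc, because $e^{\mathrm ix}$ obeys a Riccati equation [18]. The uniform averages of $\mathcal M$ and of its square are $\mathcal M(0)$ and $\mathcal M(0)^2$. ∎

### C. Hodge decomposition of the data

Let $L_0=B_1B_1^\top$, with pseudoinverse $L_0^+$. Given any link vector $\varpi$ and any node vector $\hat\Omega$ of zero sum, put

$$\tilde\Omega=\varpi+B_1^\top L_0^+(\hat\Omega-B_1\varpi).$$

Then $B_1\tilde\Omega=\hat\Omega$ and $B_2^\top\tilde\Omega=B_2^\top\varpi$. The irrotational and solenoidal frequencies can thus be prescribed separately, and so can the initial phases. Independent down-link data can be given zero sum by changing one entry. This costs $1/N\le\varepsilon$ in (H).

On the complete graph, independent centred Gaussian link frequencies of variance $1/k$ give

$$\hat\omega_i=\sqrt{N/k}\,(\zeta_i-\langle\zeta\rangle)$$

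in law, with independent standard Gaussians $\zeta_i$. This is the scaling of Refs. [3,8]. It satisfies (H), with a Gaussian $g_-$ and with $g_+$ concentrated at zero. In that degenerate case $R_+=1$ on the synchronized branch. A nontrivial up-link threshold requires solenoidal frequencies of order one.

### D. Decoupling at large degree

Give the independent data of (H) to oscillators $y_\alpha$, and write $z_\alpha=\mathbb Ee^{\mathrm iy_\alpha}$. Within each family, define the expected fields

$$h_i=\frac1{k_i}\sum_{j\sim i}z_j,\qquad h_{ij}=\frac1{d_{ij}}\sum_qz_{iq}z_{qj}.$$

The decoupled system is

$$\begin{aligned}\dot y_i&=\omega_i+\sigma\bar f_0\operatorname{Im}(h_ie^{-\mathrm iy_i})&&\text{(nodes)},\\ \dot y_i&=\hat\omega_i+\sigma\bar f_-(\operatorname{Im}h_i-\sin y_i)&&\text{(down-links)},\\ \dot y_{ij}&=\varpi_{ij}+\sigma\bar f_+\operatorname{Im}(h_{ij}e^{-\mathrm iy_{ij}})&&\text{(links)}.\end{aligned}\tag{19}$$

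Here $\bar f_a$ is evaluated at the deterministic order parameters $R_a^{\rm dec}$. These equal $|\langle z_i\rangle|$ for the first two families, and $|\langle z_{ij}z_{jq}z_{qi}\rangle|$, averaged over triangles, for the third.

The forces are bounded and Lipschitz in the phases and in the $z_\alpha$. Picard iteration therefore gives a unique solution, both here and for Eq. (12). The fields are deterministic, so the oscillators of each family remain independent.

**Lemma 3.** *Under (H), $\mathbb E|R_a(t)-R_a^{\rm dec}(t)|\le C\varepsilon e^{C(1+\sigma)t}$. The independent data need not be identically distributed.*

*Proof.* Let $x_\alpha$ be the true phases, and put $\delta_\alpha=\min(2,|x_\alpha-y_\alpha|)$. Let $D(t)$ be the sum of $\mathbb E\langle\delta_\alpha\rangle$ over the six families. We treat the links. The other families are handled in the same way, with $k_i$ in place of $d_e$.

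First consider the order parameter. Replacing $\chi$ by $y$ changes $R_+$ by at most

$$3\langle(d_e/d)\delta_e\rangle\le3\langle\delta_e\rangle+6\varepsilon .$$

For $y$, triangles without a common link are independent. Since $d_e\le N_1/2$ and $3N_2=dN_1$, the triangle average has variance at most

$$N_2^{-2}\sum_ed_e^2\le\frac{9}{2d}.$$

For the other families the variance is at most $1/N$. Hence

$$\mathbb E|R_a-R_a^{\rm dec}|\le C(D+\varepsilon).\tag{20}$$

The same bound holds for $\mathbb E|f_a-\bar f_a|$, because monomials are Lipschitz on the unit cube.

Now pass from the force in Eq. (11) to that in Eq. (19) by four replacements. After averaging over links and dividing by $\sigma$, their costs are as follows.

1. Replacing $f_+$ by $\bar f_+$ costs at most $|f_+-\bar f_+|$.
2. Replacing $\chi$ by $y$ costs at most $3\langle\delta_e\rangle+6\varepsilon$.
3. Replacing $1/d$ by $1/d_e$ costs at most $\varepsilon$.
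4. Replacing $d_{ij}^{-1}\sum_qe^{\mathrm i(y_{iq}+y_{qj})}$ by its mean $h_{ij}$ costs at most $\langle d_e^{-1/2}\rangle$ in expectation. Different $q$ involve disjoint pairs of links, so the terms of the sum are independent.

The last cost is $O(\varepsilon)$, since $d_e^{-1/2}\le\sqrt{2/d}+2|d_e/d-1|$. The discrepancy of the data contributes at most $C(1+t)\varepsilon$. Therefore

$$D(t)\le C(1+t)\varepsilon+C\sigma\int_0^t(D+\varepsilon).$$

Gronwall's inequality and Eq. (20) complete the proof. ∎
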